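# A Haldane Phase of Unconstrained Bosons in a Resonantly Driven Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that modulating the Raman coupling of a zig-zag optical lattice produces a Haldane insulator when the on-site repulsion greatly exceeds the nearest-neighbor repulsion. The scheme needs no Feshbach resonance and no limit on site occupation, and it works at every integer filling. For the time-averaged Hamiltonian at weak modulation, we prove that the ground state is unique and gapped, with string order and without parity or density-wave order. With two additional tones, the Affleck-Kennedy-Lieb-Tasaki state becomes the exact ground state at unit filling, with an explicit bound on the gap.

---

The Haldane phase of the spin-1 chain has an order that is visible only in nonlocal correlations [1–3]. Dalla Torre, Berg, and Altman found its counterpart for lattice bosons [4]. There, sites with one extra atom (doublons) and sites with one missing atom (holons) move freely but alternate along the chain. Their model requires a nearest-neighbor repulsion $U_2$ comparable to the on-site repulsion $U$, whereas alkali atoms naturally have $U\gg U_2$.

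Xu, Gu, and Mueller [5] addressed this problem in the zig-zag lattice of Ref. [6]. They reach $U/U_2\approx1.6$ in a shallow lattice by switching the magnetic field between two Feshbach zero crossings, and they use three-body loss to exclude triple occupation. Their numerical calculations find a Haldane phase at unit filling. For the parameters they study, its long-range order appears to be lost when triple occupation is allowed.

Other routes use frustration together with a three-body constraint [7], spinful bosons in a flat band [8], or engineered dissipation [9]. String correlations have been measured in short chains of dipolar atoms with Feshbach-tuned interactions [10]. Simulations of the static nearest-neighbor model found the phase only at unit filling [11]. The gap of the spin-1 Heisenberg chain now has a computer-assisted proof [12], which has been extended to other reflection-positive spin models [13]. Those results do not cover Bose-Hubbard chains.

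Here we keep the lattice of Ref. [5] and remove the need for small $U/U_2$, Feshbach resonances, the occupation constraint, and unit filling. We also prove that the resulting phase exists. Two earlier ideas guide the construction. Periodic driving can make tunneling depend on occupation, and a resonant drive replaces $U$ by a detuning [14]. The Haldane gap can be viewed as the effect of pair creation on a $t$-$J_z$ liquid [15].

We number the sites along the zig-zag, set $\hbar=1$, and fix the sign of the hopping by $b_j\to(-1)^jb_j$. At time $\tau$ the Hamiltonian is

$$
H(\tau)=-\sum_j\left[t_j(\tau)b_j^\dagger b_{j+1}+t'b_j^\dagger b_{j+2}+{\rm H.c.}\right]+UN_2+U_2\sum_jn_jn_{j+1},\tag{1}
$$

where $N_2=\sum_jn_j(n_j-1)/2$. The Raman beams control $t_j$. At integer filling $m$ we choose

$$
t_j(\tau)=t+\frac{2g}{\sqrt{m(m+1)}}\cos\omega\tau,\qquad \omega=U-u .
$$

For large $U$, averaging in the frame rotating with $\omega N_2$ gives

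$$
H_{\rm eff}=-\sum_j\left[tT_j+t'T_j'+g(A_j+A_j^\dagger)\right]+uN_2+U_2\sum_jn_jn_{j+1}.\tag{2}
$$

The operator $T_j$ exchanges $|n,n+1\rangle$ and $|n+1,n\rangle$ on sites $j,j+1$ with amplitude $n+1$, and $T_j'$ does the same on sites $j,j+2$. Pairs are created by

$$
A_j^\dagger|n,n\rangle=\sqrt{\frac{n(n+1)}{m(m+1)}}\,\big(|n+1,n-1\rangle+|n-1,n+1\rangle\big).
$$

These operators vanish on all other occupation states. Whatever the values of $U$ and $U_2$, the lasers set $t$, $g$, and $u$.

Writing $s_j=n_j-m$, we identify the phase through the correlation functions

$$
C^{\rm str}_{ij}=\big\langle s_i\,e^{i\pi\sum_{i<k<j}s_k}s_j\big\rangle,\quad
C^{\rm MI}_{ij}=\big\langle e^{i\pi\sum_{i\le k\le j}s_k}\big\rangle,\quad
C^{\rm DW}_{ij}=(-1)^{j-i}\langle s_is_j\rangle .
$$

Only the first has long-range order in a Haldane insulator.

Choose $w>0$ with $(m^2-1)w^2<m^2$, a condition that always holds at unit filling. Put $\rho=w/(1+w)$ and tune

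$$
u=(4m+2)t-4gw,\qquad U_2=(2m+1)t-g(w+w^{-1}).\tag{3}
$$

To describe imperfections, we add any translation- and reflection-invariant term $D=\sum_jD_j$. Each $D_j$ conserves atom number, acts on sites $j,\dots,j+4$, and obeys

$$
\pm D_j\le t\,(g/t)^{4/3}\sum_{k=j}^{j+4}(1+n_k^2).\tag{4}
$$

This includes second-neighbor hopping and tuning errors with $|t'|+|\delta u|+|\delta U_2|\le t(g/t)^{4/3}$. The following result therefore covers an open region of the parameters in Eq. (2).

**Result 1.** *There are positive constants $g_0,c,C$, depending only on $m$ and $w$, such that $H_{\rm eff}|_{t'=0}+D$ has the following properties for $0<g/t<g_0$.*

*(a) On every sufficiently long ring of $L$ sites, with a suitable chemical potential, the ground state in the full Fock space is unique and has $mL$ atoms. The gap is at least $cg$.*

*(b) In the thermodynamic limit, as $j-i\to\infty$,*

$$
\limsup\left|C^{\rm str}_{ij}+\rho^2\right|\le C(g/t)^c,\qquad C^{\rm MI}_{ij}\to0,\qquad C^{\rm DW}_{ij}\to0 .
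$$

*(c) A uniformly gapped path, preserving atom number, translations, and reflections, joins this Hamiltonian to the bosonic form of the Affleck-Kennedy-Lieb-Tasaki (AKLT) chain.*

Reflection is the symmetry that protects the bosonic Haldane phase [16], so (c) identifies the phase independently of (b).

The proof is in the Supplementary Material, and it follows a simple picture. At $g=0$, Eq. (3) balances kinetic and interaction energies, so that alternating doublon-holon liquids of every density are degenerate. Two adjacent quasiparticles of the same kind cost an energy of order $t$. When the drive creates a pair that fits the alternating pattern, it mixes the degenerate liquids and opens a gap of order $g$. A pair with the wrong orientation is off resonance and contributes only at order $g^2/t$.

A stronger drive can be treated exactly if we add two tones, one on even bonds and one on odd bonds, detuned from $\omega$ by different amounts. They contribute $\kappa\sum_j[A_j^\dagger,A_j]$ to Eq. (2), with $\kappa>0$ adjustable. This term can cancel the wrongly oriented pairs by interference.

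**Result 2.** *Take $m=1$, $t'=0$, and*

$$
U_2=\tfrac73t,\qquad u=\tfrac{10}3t,\qquad g=\tfrac29t,\qquad\kappa=\tfrac19t .\tag{5}
$$

*On sufficiently long even rings, with a suitable chemical potential, the unique ground state in the full Fock space is the AKLT state, up to a sublattice sign. The gap exceeds $0.16\,t$. On an open chain, each of the four AKLT edge states is the exact and unique ground state for suitable potentials on the two end sites.*

In this state, quantum gas microscope images have simple statistics. Each site of the infinite chain independently holds a quasiparticle with probability $2/3$, and doublons and holons strictly alternate. Thus $C^{\rm str}_{ij}=-4/9$ at every separation, while the other two correlation functions fall in magnitude as $3^{-|i-j|}$. No site holds three atoms, although the Hamiltonian permits it. Occupations are unchanged by the rotating frame, so imaging need not be synchronized with the drive.

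In summary, resonant modulation lets the zig-zag lattice support a Haldane insulator at arbitrarily large $U/U_2$, at any integer filling, and without an occupation constraint. As in Ref. [5], the thermodynamic statements concern the time-averaged tight-binding Hamiltonian. We have not analyzed heating or state preparation, and we have not evaluated $g_0$. The overall energy scale is $U_2$, which decreases as the lattice deepens, so the explicit point (5) is the more practical experimental target.

---

# Supplementary Material

We set $t=1$. The symbols $c$ and $C$ denote positive constants that depend only on $m$ and $w$ and may change from line to line. Kets are now labeled by $s_j$, and we call a site *regular* if $|s_j|\le1$.

## S1. Time Averaging

Under the transformation $e^{i\omega\tau N_2}$, a hop that changes $N_2$ by $p$ acquires a factor $e^{ip\omega\tau}$. The hop $(n,n')\to(n+1,n'-1)$ has $p=n-n'+1$. Averaging keeps $p=0$ from the static hopping and $p=\pm1$ from the modulation, which gives Eq. (2). At fixed length and atom number the space is finite dimensional, so this average becomes exact on bounded time intervals as $\omega\to\infty$.

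The leading correction is $\sum_{p>0}[H_p,H_{-p}]/(p\omega)$, where $H_p$ are the Fourier components [17]. Its terms are products of two overlapping hops. They span at most five sites and grow at most quadratically with occupation. They therefore satisfy Eq. (4) once $\omega\ge Cg^{-4/3}$.

For Result 2, add

$$
2\sqrt{\frac{\kappa\Delta_j}{m(m+1)}}\,\cos(\omega-\Delta_j)\tau
$$

to $t_j(\tau)$, with $\Delta_j=\Delta$ on even bonds and $3\Delta$ on odd bonds. A Raman standing wave with nodes at the centers of alternate bonds can provide this selectivity.

After the first average, the new terms are $-\sqrt{\kappa\Delta_j}\,(A_j^\dagger e^{i\Delta_j\tau}+{\rm H.c.})$. Bonds that share a frequency are disjoint. The same commutator formula thus gives $\kappa\sum_j[A_j^\dagger,A_j]$, with corrections $O(\Delta^{-1/2})$ at fixed size. We take $\omega\to\infty$ first and then $\Delta\to\infty$.

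## S2. The Solvable Model

### Two-site spectrum

For general $\kappa$, replace Eq. (3) by

$$
u=4m+2-4gw-8\kappa,\qquad U_2=2m+1-g(w+w^{-1})-\kappa .
$$

Up to a constant and a chemical potential, the Hamiltonian at $t'=0$ is $\sum_jh_j$, where

$$
h=-T-g(A+A^\dagger)+\kappa[A^\dagger,A]+\frac u4(s^2+s'^2)+U_2ss'+\frac\sigma2+gw+2\kappa .
$$

Here $s,s'$ belong to the two sites and $\sigma=s+s'$. The seven regular states with $|\sigma|\le1$ span an invariant subspace. On it, substitution gives

$$
h=(m+1)|\chi_+\rangle\langle\chi_+|+m|\chi_-\rangle\langle\chi_-|+\frac gw|\phi\rangle\langle\phi|+\Big(\kappa-\frac gw\Big)X,\tag{S1}
$$

with

$$
|\chi_\pm\rangle=|{\pm}0\rangle-|0{\pm}\rangle,\quad
|\phi\rangle=|{+-}\rangle+|{-+}\rangle-w|00\rangle,\quad
X=|{+-}\rangle\langle{-+}|+{\rm H.c.}
$$

Let $\mathcal G$ be the four-dimensional part of this subspace orthogonal to $\chi_\pm$ and $\phi$. Let $P$ project onto the complement of $\mathcal G$ in the full two-site space.

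### Ground states

On an interval of $n\ge2$ sites, define

$$
\Psi^{\alpha\beta}=\sum_{\substack{y_j\in\{0,1\}\\ y_0=\alpha,\ y_n=\beta}}\ \bigotimes_{j=1}^n\rho^{|s_j|/2}(1-\rho)^{(1-|s_j|)/2}|s_j\rangle,\qquad s_j=y_j-y_{j-1}.
$$

These are matrix product states of the Klümper-Schadschneider-Zittartz family [18], and every $P_j$ annihilates them.

They also span the kernel of $\sum_jP_j$. To see this, call the ordered list of nonzero $s_j$ the *word* of a regular configuration. The amplitudes of a vector in the kernel depend only on the word, by orthogonality to $\chi_\pm$. They vanish unless the word alternates, since $++$ and $--$ are excluded. Orthogonality to $\phi$ then determines all amplitudes from those of the words $+$, $-$, $+-$, and $-+$.

The transfer matrix has eigenvalues $1,\,1-2\rho,\,1-\rho,\,1-\rho$. Hence the four vectors $\sqrt2\Psi^{\alpha\beta}$ are orthonormal up to $O(e^{-cn})$. An observable at distance $d$ from both ends, compressed to their span, is a scalar up to $O(e^{-cd})$ times its norm on regular states.

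We use the following known theorem [19]. If the open-chain kernels of a translation-invariant, frustration-free interaction are the matrix product spaces of a primitive transfer matrix, its gap is bounded below uniformly in the length. Irregular sites do not affect this conclusion, because $P_j=1$ on any bond containing one.

### Proof of Result 2

Equation (5) corresponds to $w=2$ and $\kappa=g/w$, so the last term of Eq. (S1) vanishes. The nonzero eigenvalues in Eq. (S1) are $4$, $2$, and $2/3$.

Let $\nu$ be the number of atoms on the bond. The remaining states with $\nu\le3$ are the empty bond, with energy $11/3$, and the two states with three atoms on one site, with energy $2/3$.

For $\nu\ge4$, the terms of $h$ that do not involve $T$ or $A$ sum to

$$
\sigma^2-\frac{(s-s')^2}6+\frac\sigma2+\frac23\ \ge\ \frac23+\Big(\frac56\nu^2-\frac72\nu+3\Big).
$$

The other terms have norm at most $(\nu+1)/2$ for odd $\nu$, and at most $\nu(\nu+2)/36+(\nu+1)/9$ for even $\nu$. The bracket exceeds these bounds at $\nu=4$, where $7/3>11/9$, and at $\nu=5$, where $19/3>3$. It grows faster than either bound thereafter. Hence $\ker h=\mathcal G$ and $h\ge\frac23P$.

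For $w=2$, multiplication by $(-1)^{s_j}$ on alternate sites turns $P$, on regular states, into the projector onto total spin 2. This is the AKLT interaction. On long rings its ground state is unique [2], and Knabe's bound gives a gap exceeding $0.24$ [20]. A configuration with an irregular site has $\sum_jP_j\ge2$. Our gap therefore exceeds $\frac23(0.24)=0.16$.

On an open chain with suitable end potentials, the Hamiltonian is

$$
\sum_{j=1}^{L-1}h_j+\frac u4\big[s_1(s_1+2\alpha-1)+s_L(s_L+1-2\beta)\big],\qquad\alpha,\beta\in\{0,1\}.
$$

Both end terms are nonnegative. Within the four-dimensional kernel of the sum, they vanish only on multiples of $\Psi^{\alpha\beta}$. ∎

## S3. Reduction of the Single-Tone Model

From now on $\kappa=0$ and $g$ is small. Put $k=h+(g/w)X$, so that the Hamiltonian of Result 1 is

$$
\sum_jk_j-\frac gw\sum_jX_j+D.\tag{S2}
$$

The $X$ term has the same order as the gap we wish to prove, so a bound on its norm is not enough. We will use the fact that it acts mainly by creating states of much higher energy.

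### Two energy scales

At $g=0$ the bond operator is $h^0=\frac12[(2m+1)\sigma^2+\sigma]-T$. The two-site space splits into three subspaces invariant under $h^0$ and $k$.

1. On the seven states of Eq. (S1), $k=h^0+(g/w)|\phi\rangle\langle\phi|$.
2. On $|q,-q\rangle$ with $2\le|q|\le m$, we have $h^0=0$ and $k=(g/w)[q^2-(q^2-1)w^2]$. This is at least $cg$ by the assumption on $w$.
3. On all other states, $h^0\ge c(1+n^2+n'^2)$. Indeed, $T$ vanishes there unless $\sigma$ is odd and $|\sigma|\ge3$, in which case $h^0\ge\frac12(2m+1)(\sigma^2-1)$. On the same subspace, $\pm(k-h^0)\le Cg(1+n^2+n'^2)$.

It follows that $\ker k=\mathcal G$ and $k\ge c(h^0+gP)$.

Let $M_j$ equal $n_j^2$ when $n_j>2m$, and zero otherwise. For an interval $\Lambda$, a subscript $\Lambda$ denotes the sum of the terms inside it. Let $E$ and $\Pi$ project onto the kernels of $h^0_\Lambda$ and $k_\Lambda$. We claim that

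$$
k_\Lambda\ge c\left[g(1-\Pi)+|\Lambda|^{-2}(1-E)+M_\Lambda\right].\tag{S3}
$$

The first term follows from Ref. [19], and the third from item 3. For the second we must bound the gap of $h^0_\Lambda$. Since $T$ only permutes occupations, regular and irregular configurations can be treated separately.

A bond with an irregular site and $\sigma\ne0$ costs at least $c$. The only irregular configurations without such a bond are $(q,-q,q,\dots)$, and these are zero modes. The gap in the irregular sector is thus at least $c$.

On regular configurations, $h^0_\Lambda$ conserves the word. Its quadratic form is a sum of squared amplitude differences over quasiparticle hops, with coefficients $m$ or $m+1$, plus a potential of at least 5 for each adjacent $++$ or $--$.

For an alternating word, the zero mode is the uniform superposition. The form dominates that of $\sum_j(1-{\rm swap}_{j,j+1})$ for a spin-$\frac12$ chain, whose gap is $2[1-\cos(\pi/|\Lambda|)]$ [21].

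For any other word, choose two consecutive equal letters and keep only the hops of the second one. It moves on an interval of at most $|\Lambda|$ positions, with a potential of at least 5 at the position next to its partner. The inequality

$$
|\psi(x)|^2\le|\Lambda|\Big(|\psi(0)|^2+\sum_y|\psi(y+1)-\psi(y)|^2\Big)
$$

shows that the energy is at least $|\Lambda|^{-2}$. This proves Eq. (S3).

The operator $X_j$ exchanges two adjacent letters. It preserves alternation only when the word has exactly two letters. Thus $EX_jE$ acts only on the two uniform states with words $+-$ and $-+$, and

$$
\|EX_jE\|=\binom{|\Lambda|}2^{-1}.\tag{S4}
$$

### Blocks and cells

Set $\ell=\lceil g^{-1/30}\rceil$ and divide the ring into blocks $B_x$ with lengths in $[\ell,2\ell)$. *Cell* $x$ runs from the middle of $B_x$ to the middle of $B_{x+1}$. Take $\Lambda=B_x\cup B_{x+1}$.

Define $\tilde k_x$ and $\tilde X_x$ by summing over the bonds of $\Lambda$, with weight 1 at the junction and $\frac12$ elsewhere. Define $\tilde D_x$ by summing $D_j$ over cell $x$, after subtracting from each term its bulk expectation in $\Psi^{\alpha\beta}$. Up to a constant, Eq. (S2) equals $\sum_x(\tilde k_x+V_x)$, where $V_x=-(g/w)\tilde X_x+\tilde D_x$.

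Two-letter words have weight $O(e^{-c\ell})$ in the range of $\Pi$. Equation (S4) therefore gives

$$
\pm E\tilde X_xE\le C\ell^{-1}(1-\Pi)+Ce^{-c\ell}.
$$

For a unit vector $v$, the rest of $\tilde X_x$ satisfies

$$
g\big|\langle v,(\tilde X_x-E\tilde X_xE)v\rangle\big|\le Cg\ell\|(1-E)v\|\le\ell^{-3}\|(1-E)v\|^2+Cg^2\ell^5 .
$$

Next put $\delta=g^{4/3}$. We have $\pm\tilde D_x\le C\delta(\ell+M_\Lambda)$. Also $\|\Pi\tilde D_x\Pi\|\le Ce^{-c\ell}$, because its terms lie at least $\ell/3$ from the ends of $\Lambda$.

Let $y^2=\langle v,(1-\Pi)(\ell+M_\Lambda)v\rangle$. Equation (S3) gives $y^2\le C(\ell/g)\langle\tilde k_x\rangle$. Since $M_\Lambda\Pi=0$,

$$
|\langle\tilde D_x\rangle|\le C\delta\big(y^2+\sqrt\ell\,y\big)+Ce^{-c\ell}\le\frac C\ell\langle\tilde k_x\rangle+\frac{C\delta^2\ell^3}g .
$$

Combining these estimates with Eq. (S3), we obtain

$$
\pm V_x\le Cg^{1/30}\,\tilde k_x+Cg^{47/30}.\tag{S5}
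$$

### Transformation to a product state

The vectors $\sqrt2\Psi^{\alpha\beta}$ on a block are nearly orthonormal and have $\sum_js_j=\beta-\alpha$. There is therefore a number-conserving unitary $Y_B$ with

$$
\sqrt2\,Y_B\Psi^{\alpha\beta}=|-\alpha,0,\dots,0,\beta\rangle+O(e^{-c\ell}).
$$

We take $Y_B$ to be the identity on irregular configurations, so it commutes with every $M_j$. Let $Y=\bigotimes_BY_B$.

Let $\Omega_x$ be the state of cell $x$ with $(|00\rangle+|{+-}\rangle)/\sqrt2$ across the junction and $s=0$ elsewhere. We call it the vacuum of the cell. It is neutral, meaning that $\sum_js_j=0$.

The projector $Y\Pi Y^\dagger$ lies within $O(e^{-c\ell})$ of the projector $\Pi'$ onto the four states

$$
|-\alpha,0,\dots,0\rangle\otimes\Omega_x\otimes|0,\dots,0,\beta\rangle .
$$

Choose a number-conserving unitary $\Xi_x=1+O(e^{-c\ell})$, acting only on regular states of $\Lambda$, that carries $Y\Pi Y^\dagger$ to $\Pi'$. Define

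$$
K_x=\frac{\Xi_xY\tilde k_xY^\dagger\Xi_x^\dagger}{C_0\ell},\qquad
W_x=\frac{Y(\tilde k_x+V_x)Y^\dagger}{C_0\ell}-K_x,
$$

$$
a_x=1-|\Omega_x\rangle\langle\Omega_x|+\sum_{j\in{\rm cell}\ x}M_j,\qquad\bar a_x=a_{x-1}+a_x+a_{x+1}.
$$

Both $K_x$ and $W_x$ act on cells $x-1,x,x+1$. For a large enough constant $C_0$, and with $\gamma=cg/\ell$, they satisfy

$$
2\gamma a_x\le K_x\le\bar a_x,\qquad\pm W_x\le\gamma^{1/40}\big(K_x+\gamma^{3/2}\big).\tag{S6}
$$

The lower bound on $K_x$ follows from Eq. (S3) and $\Pi'\le|\Omega_x\rangle\langle\Omega_x|$. The upper bound follows from $\tilde k_x\le C[\ell(1-\Pi)+M_\Lambda]$, since $\Pi'$ fixes the product of the three vacua.

For $W_x$, conjugation by $\Xi_x$ changes the quadratic form by at most $Ce^{-c\ell}(\ell+M_\Lambda)$. Equations (S3) and (S5) then give $\pm W_x\le Cg^{1/30}K_x+Cg^{8/5}$. Since $\gamma$ is of order $g^{31/30}$, this implies the last bound in Eq. (S6) for small $g$.

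It remains to study $\mathcal H=\sum_x(K_x+W_x)$. Up to a constant, it is unitarily equivalent to Eq. (S2) divided by $C_0\ell$.

## S4. Convergence of the Cluster Expansion

We follow the three-estimate strategy of Yarotsky [22], who also used block transformations for the AKLT chain. His theorem needs a bounded perturbation smaller than $\gamma^2$, which Eq. (S6) does not provide. We obtain the estimates needed here with exponential weights of Combes-Thomas type [23], on the length scale $\gamma^{-1/2}$ familiar from frustration-free systems [24].

To avoid domain questions, we compress all operators to $n_j\le n_{\max}$. No estimate depends on $n_{\max}$. Each sector of fixed atom number is represented exactly for large $n_{\max}$, so the conclusions hold on the full Fock space.

### Expansion of one time step

Set

$$
\mu=\sqrt\gamma/14,\qquad r=1+\lceil3\mu^{-1}\ln(1/\gamma)\rceil,\qquad\tau_0=2\mu r/\gamma .
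$$

Group the cells into *segments* $b$, each containing between $r$ and $2r$ cells. Put $a=\sum_xa_x$ and $K'_x=K_x-\gamma a_x\ge K_x/2$. A subscript $b$ denotes a sum over $x\in b$, so that

$$
\mathcal H=\gamma a+\sum_b(K'_b+W_b).
$$

Give each segment three settings, in which its term is $0$, $K'_b$, or $K'_b+W_b$. Any function of the setting obeys $f(2)=f(0)+[f(1)-f(0)]+[f(2)-f(1)]$. Applying this identity to every segment yields

$$
e^{-\tau_0\mathcal H}=\sum_{I\cap J=\emptyset}\ \sum_ZG_{IJ}Q_Z .
$$

Here $G_{IJ}$ takes the first difference on $I$, the second difference on $J$, and setting 0 elsewhere. The projector $Q_Z$ requires the segments outside their vacuum to be exactly those in $Z$.

### A weighted energy bound

Let $S$ be the set of cells outside their vacuum, and let $d_b$ be the distance in cells from $b$ to $S$. Call a family of segments *separated* if their labels differ by at least 4 from one another and by at least 3 from those of $J$.

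Consider $F=\sum_bf_b(d_b)$, summed over a separated family. We assume each $f_b$ has slope at most $\mu$ in magnitude and is constant for $d_b\ge r$. Then $F$ commutes with $a$ and with $W_b$ for $b\in J$.

Since $0\le K'_x\le\bar a_x$, the operator $K'_x$ connects $S$ to $S'$ only if both meet $\{x-1,x,x+1\}$ and they agree elsewhere. In that case $|F(S)-F(S')|\le2\mu$.

Taking the Hermitian part of $e^FK'_xe^{-F}$ multiplies the corresponding matrix block by $\cosh[F(S)-F(S')]$. Three cells have seven nonempty subsets, so the Cauchy-Schwarz inequality gives

$$
{\rm Re}\,(e^FK'_xe^{-F})\ge K'_x-7(\cosh2\mu-1)\,\bar a_x\ge K'_x-\frac\gamma{12}\bar a_x .
$$

Let $H'$ be any Hamiltonian appearing in $G_{IJ}$. We allow each $W_b$ to be multiplied by a complex number $z_b$ with $|z_b|\le\gamma^{-1/80}$. By Eq. (S6), for small $\gamma$,

$$
K'_b+{\rm Re}(z_b)W_b\ge-2r\gamma^{3/2+1/80}\ge-1/\tau_0,
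$$

because $r\tau_0=O(\gamma^{-3/2}\ln^2\gamma)$. Therefore

$$
{\rm Re}\,(e^FH'e^{-F})\ge\tfrac34\gamma a-|J|/\tau_0.\tag{S7}
$$

### Three estimates

Write $C_{IJ}=2^{|I|+|J|}e^{|J|}$.

*Many segments in $J$.* Equation (S7) with $F=0$ bounds the analytic function $G_{IJ}(z)$ by $C_{IJ}$. This function vanishes whenever one $z_b$ vanishes. The Schwarz lemma in each variable gives

$$
\|G_{IJ}\|\le C_{IJ}\,\gamma^{|J|/80}.\tag{S8}
$$

*Many segments in $Z$.* For a separated family $Z'\subset Z$, take

$$
F_\tau=\sum_{b\in Z'}\min(\mu r,\ \mu d_b+\gamma\tau/2).
$$

On the range of $Q_Z$ we have $F_0=0$, while $F_{\tau_0}=\mu r|Z'|$ identically. Each term that is still growing has its own excited cell within distance $r$, so $\partial_\tau F_\tau\le\gamma a/2$.

By Eq. (S7), $\|e^{F_\tau}e^{-\tau H'}Q_Zv\|$ grows at a relative rate of at most $|J|/\tau_0$. Since $e^{-\mu r}\le\gamma$,

$$
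\|G_{IJ}Q_Z\|\le C_{IJ}\,\gamma^{|Z'|}.\tag{S9}
$$

*Many segments in $I$.* Let $I'\subset I$ be separated, with labels also differing by at least 3 from those of $Z$. Fix the settings outside $I'$.

For $\Gamma\subset I'$, let $H_\Gamma$ have setting 1 on $\Gamma$ and setting 0 on $I'\setminus\Gamma$. Define

$$
\psi_\Gamma(\tau)=\sum_{\Gamma'\subset\Gamma}(-1)^{|\Gamma\setminus\Gamma'|}e^{-\tau H_{\Gamma'}}Q_Zv .
$$

Differentiation gives

$$
\partial_\tau\psi_\Gamma=-H_\Gamma\psi_\Gamma-\sum_{b\in\Gamma}K'_b\psi_{\Gamma\setminus b}.
$$

Put $f_b=\mu\max(r-d_b,0)$ and

$$
\xi_\Gamma=\gamma^{-|\Gamma|}\exp\Big(\sum_{b\in I'\setminus\Gamma}f_b\Big)\psi_\Gamma,\qquad\mathcal N=\sum_\Gamma\|\xi_\Gamma\|^2 .
$$

Initially only $\psi_\emptyset$ is nonzero, and every $f_b$ vanishes on it. Hence $\mathcal N(0)\le\|v\|^2$.

The operator $K'_b$ commutes with the other $f_{b'}$. It vanishes unless $d_b\le1$, and there $e^{-f_b}\le\gamma^3$. The coupling between $\xi_\Gamma$ and $\xi_{\Gamma\setminus b}$ therefore contributes at most

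$$
\gamma^2\big(\langle\xi_\Gamma,\bar a_b\xi_\Gamma\rangle+\langle\xi_{\Gamma\setminus b},\bar a_b\xi_{\Gamma\setminus b}\rangle\big)
$$

to $\partial_\tau\mathcal N$. Using $\sum_b\bar a_b\le3a$ and Eq. (S7), we find

$$
\partial_\tau\mathcal N\le\frac{2|J|}{\tau_0}\mathcal N-\Big(\frac32\gamma-3\gamma^2\Big)\sum_\Gamma\langle\xi_\Gamma,a\xi_\Gamma\rangle\le\frac{2|J|}{\tau_0}\mathcal N .
$$

Taking $\Gamma=I'$ and summing over the other settings gives

$$
\|G_{IJ}Q_Z\|\le C_{IJ}\,\gamma^{|I'|}.\tag{S10}
$$

Choose $Z'$ and $I'$ maximal. Then $|Z|\le5|J|+7|Z'|$ and $|I|\le5|J|+5|Z|+7|I'|$. At least one of $|J|$, $|Z'|$, $|I'|$ is thus at least $|I\cup J\cup Z|/85$. The best of Eqs. (S8)–(S10) yields

$$
\|G_{IJ}Q_Z\|\le\gamma^{c|I\cup J\cup Z|}.\tag{S11}
$$

### The gap

Call a segment *active* if it belongs to $Z\cup I\cup J$ or is adjacent to $I\cup J$. The operator $G_{IJ}Q_Z$ is the vacuum projector on inactive segments, and it factorizes over maximal runs of active segments.

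A run $R$ arises from at most $6^{|R|}$ choices of $(I,J,Z)$, each with $|I\cup J\cup Z|\ge|R|/3$. Summing these choices gives a number-conserving operator $G_R$ with

$$
\|G_R\|\le\epsilon^{|R|},\qquad\epsilon=\gamma^c .
$$

Insert this expansion into ${\rm Tr}\,e^{-p\tau_0\mathcal H}$, for integer $p$. The vacuum projectors make each term factorize over the connected space-time sets of active segments, called polymers. The weight of a polymer is at most $\epsilon^{\rm size}$ in magnitude. A polymer that meets every time slice carries an additional dimension factor, which is absorbed by replacing $\epsilon$ with $2\epsilon$ for large $p$.

For such weights, with $\epsilon$ small, the Kotecký-Preiss theorem [25] expresses the logarithm as an absolutely convergent sum over clusters of polymers. Clusters through a given point with total size at least $d$ contribute at most $(C\epsilon)^d$ in absolute value.

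Clusters smaller than $p$ are the same as on an infinite time axis. Hence, at fixed $L$ and $n_{\max}$,

$$
\ln{\rm Tr}\,e^{-p\tau_0\mathcal H}=-p\tau_0E_0+O(\epsilon^{p/2})\qquad(p\to\infty)
$$

for some constant $E_0$. The ground state is therefore unique, and its gap is at least $\ln(1/\epsilon)/(2\tau_0)\ge c\gamma$. Restoring the factor $C_0\ell$ gives a gap of at least $cg$.

Now insert $e^{i\theta\sum_js_j}$ into the trace. A polymer that does not meet every time slice starts from the neutral vacuum, so its weight is unchanged. The ground-state expectation of this operator is thus 1 for every $\theta$, and the state has $mL$ atoms. This proves Result 1(a).

All these estimates hold uniformly when $V_x$ is multiplied by a number in $[0,1]$. We can therefore deform Eq. (S2) to $\sum_jk_j$ without closing the gap. We then interpolate linearly to $\sum_jP_j$ and move $w$ to 2 within this projector family. The transfer matrix stays primitive on this compact path, so the gap stays open [19]. Every step has the stated symmetries, which proves Result 1(c).

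## S5. Correlation Functions

### Factorization of strings

Choose all blocks and segments to have minimal length, except for one of each on the far side of the ring. A polymer near the origin then has a weight independent of $L$ and $n_{\max}$ once these are large. The cluster expansion consequently defines the thermodynamic limit of bounded local functions of the occupations. Uniqueness makes this limit invariant under translation and reflection.

Consider a parity string with bounded diagonal operators at its ends. Each $Y_B$ commutes with the parity of its block. The transformed string therefore has the form $O_L\Sigma O_R$, where $O_L$ and $O_R$ each act on at most two segments, and $\Sigma$ is the parity of the $d$ segments between them.

Insert $(1+z_LO_L)\Sigma(1+z_RO_R)$ between two time slices. For small fixed $|z_L|$ and $|z_R|$, the terms $z_LO_L$ and $z_RO_R$ can be treated as additional polymer elements.

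A polymer is neutral at the inserted slice. Thus $\Sigma$ changes its weight only if, at that slice, it occupies segments both inside and outside $\Sigma$. Every modified cluster therefore lies within a distance comparable to its size from one of the two ends. Only clusters of size at least $cd$ can depend on both ends. The expectation is

$$
\exp\big[\Phi_L(z_L)+\Phi_R(z_R)+O(e^{-cd})\big],\qquad\Phi(z)=\ln\big(1+z\langle O\rangle_\Omega\big)+O(\epsilon),
$$

where $\Omega=\bigotimes_x\Omega_x$. Cauchy's formula for the coefficient of $z_Lz_R$ gives

$$
\langle O_L\Sigma O_R\rangle=\lambda_L(O_L)\lambda_R(O_R)+O(e^{-cd}),\qquad\lambda(O)=\langle O\rangle_\Omega+O(\epsilon).\tag{S12}
$$

The end factors are periodic functions of position. The same argument without $\Sigma$ shows that connected correlations of bounded diagonal observables decay exponentially.

### String and density-wave order

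The periodic state $\Psi^{00}+\Psi^{11}$ has energy at most $CgL$ in Eq. (S2). That Hamiltonian is bounded below by $c\sum_jM_j-CgL$. Hence $\langle M_j\rangle\le Cg$ in the ground state, and this bound survives the thermodynamic limit.

Let $\hat s_j$ equal $s_j$ for $n_j\le2m$, and zero otherwise. Replacing the endpoint operators of $C^{\rm str}$ by $\hat s$ changes it by $O(\sqrt g)$, uniformly in the separation.

Up to $O(e^{-c\ell})$, the vacuum expectations in Eq. (S12) can be evaluated with the variables $y_j\in\{0,1\}$ of Sec. S2. The left factor is $\langle s_i(-1)^{y_i}\rangle=-\langle|s_i|\rangle=-\rho$. The right factor is $\langle(-1)^{y_{j-1}}s_j\rangle=\rho$. Therefore

$$
C^{\rm str}_{ij}=-\rho^2+O(g^c)
$$

for all sufficiently large $j-i$.

For the density-wave correlation, truncate $s_j$ at an arbitrary level and use the decay of connected correlations. The second-moment bound lets us remove the truncation. Since $\langle s_j\rangle=0$, we obtain $C^{\rm DW}_{ij}\to0$.

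### Parity order

Equation (S12) alone shows only that the parity order is small. Reflection symmetry forces it to vanish.

Let $\pi_j=(-1)^{s_j}$, and write $[O,O']$ for the string correlation with endpoint operators $O_i$ and $O'_j$. Factorization and reflection give

$$
[\pi,\pi]\,[\hat s,\hat s]=[\hat s,\pi]\,[\pi,\hat s]+o(1)=[\hat s,\pi]^2+o(1).
$$

All these quantities are real, and $[\hat s,\hat s]\le-\rho^2/2$ at large separation. Hence $\limsup C^{\rm MI}_{ij}\le0$.

By Eq. (S12), $C^{\rm MI}_{ij}$ approaches a periodic function of $j-i$, which must then be nonpositive. Its mean is nonnegative, because that mean equals

$$
\lim_{n\to\infty}\frac1{n^2}\Big\langle\Big(\sum_{j=1}^n\prod_{k=1}^j\pi_k\Big)^2\Big\rangle .
$$

The periodic function is therefore zero, and $C^{\rm MI}_{ij}\to0$. This proves Result 1(b). ∎
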